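\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[margin=1.3in]{geometry}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\CB}{\mathit{CB}}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\title{Low degree points on hypersurfaces of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
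We extend the Debarre--Klassen theorem on low degree points of plane curves to hypersurfaces of dimension $n$ and degree $d$. For the universal hypersurface, over any finitely generated extension of its field of definition, we prove unconditionally that the points of degree at most $(d-4n)^2/16$ are cut out by curves, up to a finite set of cycles. Granting the Bombieri--Lang conjecture, of which a proof was recently announced, we prove the same for a Zariski general hypersurface over a number field. Under this hypothesis we also classify the low degree points of \emph{every} smooth hypersurface over a number field outside a proper closed subset; for $d\geq 2n+5$, the points of degree less than $d-n$ are not Zariski dense. The main idea is to recover a zero-cycle from its traces of differential forms.
\end{abstract}
\maketitle

\section{Introduction}

Let $X\subset\PP^{n+1}_L$ be a smooth hypersurface of degree $d$ over a number field or function field $L$. If $C\subset \PP^{n+1}_L$ is a curve with no component in $X$, the intersection cycle $C\cdot X$ is defined over $L$. Forcing $C$ through known points of $X$ and discarding those points produces many closed points of small degree.

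\begin{question}\label{q:main}
When $d$ is large, do all closed points of small degree on $X$, apart from a negligible set, arise in this way?
\end{question}

For $n=1$ and $L$ a number field, this is the subject of a theorem of Debarre and Klassen \cite{DK}. If $d\geq7$, only finitely many points have degree less than $d-1$. If $d\geq 8$, all but finitely many points of degree $d-1$ lie on lines through rational points. See \cite{SV,VV} for later work on curves. These arguments take place in the Jacobian, which has no counterpart for $n\geq2$.

In higher dimension, Huang, Kadets and Martin \cite[Theorem 1.2]{HKM} treated the universal hypersurface over its own field of definition. Answering questions of Farb and Ma, they showed that a point of degree $kd$ is cut out by a curve of degree $k$ if $d\geq 4kn+3k^3-k^2+1$. They interpret this as a description of the Bombieri--Lang exceptional locus in a symmetric power of $X$. Their proof rests on the computation of $\mathrm{CH}_0(X)$ over this one field, and does not apply to its finite extensions or to number fields.

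We answer Question \ref{q:main} in both settings, for degrees up to a constant times $d^2$. Over number fields we use the weak Bombieri--Lang conjecture.
\begin{quote}
(BL) On a positive-dimensional variety of general type over a number field, the rational points are not Zariski dense.
\end{quote}
A proof of Vojta's conjecture, which includes (BL), has been announced in \cite{OAI}. We have not verified it, so we state (BL) as a hypothesis wherever it is used.

\begin{theorem}\label{thm:smooth}
Assume \textup{(BL)}. Let $X\subset\PP^{n+1}_K$ be any smooth hypersurface of degree $d\geq 2n+4$ over a number field. There is a closed subset $W\subsetneq X$ such that every closed point $P\notin W$ of degree at most $(d-2n)^2/16$ satisfies
\[P+R=C\cdot X,\]
where $C\not\subset X$ is an integral curve over $K$ and $R\geq0$ is supported on $W$. The degree $s$ of $C$ satisfies
\[s(d-n+1-s)\leq\deg P\leq sd .\]
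\end{theorem}

For $n=1$ these intervals are Max Noether's intervals for the degrees of pencils on a plane curve. The \emph{minimum density degree} $\delta(X)$ is the least $m$ such that the closed points of degree $m$ are Zariski dense. Hilbert's irreducibility theorem gives $\delta(X)\leq d$, and we can bound it from below throughout the general type range.

\begin{theorem}\label{thm:density}
Assume \textup{(BL)}. Every smooth hypersurface $X\subset\PP^{n+1}_K$ of degree $d\geq n+3$ over a number field has $\delta(X)\geq d-n-1$. If $d\geq\max(2n+3,n+6)$, then $\delta(X)\geq d-n$.
\end{theorem}

For $n=1$ we recover the Debarre--Klassen bound together with their hypothesis $d\geq7$. The value $d-n$ is attained by curves with a rational point and by surfaces containing two skew lines over $K$. It is also the lower bound of \cite{BDELU} for the covering gonality. By comparison, Vojta's inequality on $X$ and Silverman's discriminant bound \cite{Sil} give only $\delta(X)\geq (d-n)/2$.

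For general hypersurfaces the exceptional set is finite. Call $X/L$ \emph{$k$-generic}, for a subfield $k\subset L$, if one coefficient of its equation is $1$ and the others are algebraically independent over $k$. The $k$-generic hypersurfaces are the base changes of the universal hypersurface over $k$.

\begin{theorem}\label{thm:finite}
Let $X\subset\PP^{n+1}_L$ have degree $d\geq 4n+4$. Suppose that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L$ is finitely generated over a field $k$ of characteristic zero and $X$ is $k$-generic; or
\item \textup{(BL)} holds, $L$ is a number field, and $X$ avoids a certain proper closed subset, depending on $L$, of the space of hypersurfaces.
\end{enumerate}
Then there is a finite set $\calR$ of effective zero-cycles on $X$ such that every closed point $P\notin\calR$ of degree at most $(d-4n)^2/16$ satisfies $P+R=C\cdot X$, where $C\not\subset X$ is an integral curve over $L$, $R\in\calR$, and $\deg R<\deg P$. In case \textup{(b)}, $|\calR|$ is bounded in terms of $n$, $d$ and $L$.
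\end{theorem}

Case (a) is unconditional, and its range is optimal up to a constant factor (Example \ref{ex:sharp}).

\begin{corollary}\label{cor:lines}
In Theorem \ref{thm:finite}, suppose that $16(d-1)\leq(d-4n)^2$. Then all but finitely many points of degree less than $d$ lie on lines through the finite set $X(L)$. Moreover $\delta(X)=d-1$ if $X(L)\neq\emptyset$, and $\delta(X)=d$ otherwise.
\end{corollary}

The method also locates, unconditionally, the exceptional locus in symmetric powers of much higher order.

\begin{theorem}\label{thm:sym}
Let $X/L$ be $k$-generic of degree $d\geq2n+3$, with $L$ finitely generated over a field $k$ of characteristic zero. Put $\rho=\lfloor(d-2n-3)/2\rfloor$. Let $U_m\subset\Sym^mX$ be the open set of reduced cycles that impose independent conditions on forms of degree $\rho$. Then $U_m(L)$ is finite, and every positive-dimensional subvariety of $U_{m,\overline L}$ is of general type.
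\end{theorem}

The set $U_m$ is nonempty for $m\leq\binom{\rho+n+1}{n+1}$, which is asymptotically $2^{-n-1}p_g(X)$ as $d\to\infty$. Cadorel, Campana and Rousseau \cite{CCR} proved the different property of Kobayashi hyperbolicity for $\Sym^mX$, with $m$ of order $\sqrt d$; see also \cite{GFP}. Positive-dimensional subvarieties of low degree on $X$ are classified in \cite{CY}.

Finally, part of the argument applies to any variety. For curves, the next statement is Frey's theorem \cite{Frey} that the gonality is at most $2\delta(X)$.

\begin{theorem}\label{thm:frey}
Assume \textup{(BL)}. Let $X$ be a smooth projective geometrically integral variety of positive dimension over a number field. If any $2m$ distinct geometric points of some dense open subset impose independent conditions on $H^0(X,K_X)$, then $\delta(X)>m$.
\end{theorem}

\subsection{Sketch of the main argument}

Let $Z$ be a zero-cycle varying in a family. The trace of the canonical form attached to a polynomial $A$ of degree $r=d-n-2$ has the shape
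\[\tau(A)=\sum_{x\in Z}A(x)\,\theta_x .\]
In \cite{BCD,BDELU,HKM} such traces vanish, because the cycles are rationally equivalent, and this yields a Cayley--Bacharach condition. Our traces do not vanish. We read the formula instead as a decomposition of $\tau$ into a sum of powers. If $Z$ imposes independent conditions in degree $r-t$, then Sylvester's catalecticant method (see \cite{IK}) recovers from $\tau$ the equations of $Z$ of degree $t$. The differential forms on the parameter space then separate its points up to finite ambiguity. A theorem of Campana and P\u aun shows that the parameter space is of general type.

A closed point $P$ that cannot be recovered in this way lies on a curve $C$ of small degree and makes up more than half of $C\cdot X$. We show that the support of the \emph{residual} cycle $C\cdot X-P$ can then be recovered. So in every case either $P$ or its residual lies in an exceptional set.

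For a generic hypersurface, derivations of the ground field give a version of $\tau$ for a single zero-cycle, in the spirit of Manin \cite{Man}. It is built from the twisted vector fields of Clemens and Voisin \cite{Cle,Voi}. Its values have bounded poles and are constant in families. This gives finiteness without any appeal to (BL).

\section{Setup and notation}

All fields have characteristic zero. We identify a closed point with its Galois orbit of geometric points. We use the following notation.
\begin{itemize}
\item $S_j$ is the space of forms of degree $j$ in $z_0,\dots,z_{n+1}$, over the field at hand.
\item For a finite set $\Sigma$, the subspace $I_\Sigma(j)\subset S_j$ consists of the forms vanishing on $\Sigma$.
\item $\Sigma$ is \emph{$j$-independent} if it imposes independent conditions on $S_j$, and \emph{$j$-dependent} otherwise.
\item A nonempty $\Sigma$ satisfies $\CB(j)$ if every form in $S_j$ vanishing at all but one of its points vanishes on $\Sigma$.
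\item For $0\leq t\leq r$, a set $\Sigma\subset X$ is \emph{$(r,t)$-recoverable} if it is $(r-t)$-independent and its points are isolated in $X\cap V(I_\Sigma(t))$.
\end{itemize}

Any $j+1$ points are $j$-independent. A minimal $j$-dependent set satisfies $\CB(j)$, and so does a $j$-dependent Galois orbit. A reduced curve of degree $s$ is cut out set-theoretically by cones of degree $s$. Hence an integral curve of degree $s'$ that is not one of its components meets it in at most $ss'$ points.

\begin{lemma}\label{lem:apolar}
Let $\Sigma$ be $(r-t)$-independent. For each $x\in\Sigma$ fix homogeneous coordinates and a nonzero element $\theta_x$ of some vector space. Put $\tau(A)=\sum_{x}A(x)\theta_x$ for $A\in S_r$. Then
\[I_\Sigma(t)=\{f\in S_t:\tau(fA)=0\text{ for all }A\in S_{r-t}\}.\]
\end{lemma}
\begin{proof}
One inclusion is clear. For the other, take $A$ nonzero at exactly one point of $\Sigma$.
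\end{proof}

We rely on the following known results.

\begin{theorem}\label{thm:known}
Over an algebraically closed field:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{CP} \cite[Theorem 7.11]{CP} A smooth projective variety $Y$ is of general type if some big line bundle has a nonzero map to $(\Omega_Y^1)^{\otimes i}$, with $i\geq1$.
\item\label{MR} \cite{Mum,Roi} Let $X$ be smooth and projective of dimension $n\geq1$, and let $Y$ be smooth. A morphism $Y\to\Sym^mX$ induces a trace map $H^0(X,K_X)\to H^0(Y,\Omega_Y^n)$. Over $\mathbb C$, this map is zero if the cycles parametrized by $Y$ are all rationally equivalent.
\item\label{gon} \cite[Theorem A]{BDELU} A smooth hypersurface of dimension $n$ and degree $d\geq n+2$ is not covered by curves of gonality less than $d-n$.
\item\label{CCZ} \cite[Theorem A]{CCZ} On a general hypersurface of dimension $n$ and degree $d\geq2n-1$, every curve has degree at least $d-2n+2$.
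\item\label{Abr} \cite{Abr} Given a smooth projective family of positive-dimensional varieties of general type over an irreducible base, some fibered power of the family dominates a positive-dimensional variety of general type.
\item\label{BCD} \cite[Lemma 2.4]{BCD} If $r\geq1$, a set of at most $2r+1$ points satisfying $\CB(r)$ is collinear.
\end{enumerate}
\end{theorem}

\section{Cayley--Bacharach sets and residual cycles}

The first lemma is essentially contained in the work of Bigatti, Geramita and Migliore \cite{BGM}. We derive it from the theorems of Macaulay and Gotzmann \cite[Theorems 4.2.10 and 4.3.3]{BH}.

\begin{lemma}\label{lem:curve}
A set $\Sigma$ of $m<\lfloor(\rho+3)^2/4\rfloor$ points satisfying $\CB(\rho)$ lies on a reduced curve whose degree $s$ satisfies $2s<\rho+3$ and $s(\rho+3-s)\leq m$.
\end{lemma}
\begin{proof}
Let $I$ be the homogeneous ideal of $\Sigma$ in the polynomial ring $S$, and let $\ell$ be a general linear form. Put $\delta_i=\dim(S/(I,\ell))_i$. Then $\sum\delta_i=m$, and $\delta_{\rho+1}\geq1$ because $\Sigma$ is $\rho$-dependent. Let $i_0$ be the first index with $\delta_{i_0}\leq i_0$. By Macaulay's theorem, $\delta_i$ is nonincreasing for $i\geq i_0$.

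Suppose there is no $j\in[i_0,\rho]$ with $\delta_j=\delta_{j+1}$. Then $\delta_i\geq\min(i+1,\rho+2-i)$ for $0\leq i\leq\rho+1$. Summing gives $m\geq\lfloor(\rho+3)^2/4\rfloor$, a contradiction. So take the largest such $j$, and put $s=\delta_j\leq j$. Now
\[\delta_i\geq\min(i+1,\ s,\ \rho+2-i)\qquad(0\leq i\leq\rho+1).\]
Summing shows first that $2s<\rho+3$, and then that $m\geq s(\rho+3-s)$. Both inequalities persist if $s$ is decreased.

Let $J$ be the ideal generated by $I_{\leq j}$, let $V$ be the scheme it defines, and let $H=\{\ell=0\}$. The ring $S/(J,\ell)$ has dimension $s$ in degree $j$. In degree $j+1$ its dimension is at least $\delta_{j+1}=s$, and at most $s$ by Macaulay's theorem. By Gotzmann's persistence theorem, the dimension is $s$ in every degree $i\geq j$. So $V\cap H$ has length $s$, and $V$ has dimension one and degree $s$.

A scheme of length $s$ imposes $s$ conditions in each degree $i\geq s$. Therefore $J_i$ surjects onto $H^0(\calI_{V\cap H/H}(i))$ for $i\geq j$. It follows that $H^1(\calI_V(i-1))\to H^1(\calI_V(i))$ is injective for $i\geq j$, so $H^1(\calI_V(j-1))=0$. Thus an isolated point of $V$ can be separated from the rest of $V$ by a form of degree $j-1\leq\rho$. By $\CB(\rho)$, no point of $\Sigma$ is isolated in $V$. Hence $\Sigma$ lies on the one-dimensional part of $V_{\mathrm{red}}$.
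\end{proof}

\begin{lemma}\label{lem:count}
Suppose $\Sigma$ satisfies $\CB(\rho)$ and lies on a reduced curve $C$ of degree $s\leq\rho$, but on no proper subcurve of $C$. Then a component of $C$ of degree $s'$ contains at least $s'(\rho+3-s)$ points of $\Sigma$ that lie on no other component. In particular $|\Sigma|\geq s(\rho+3-s)$.
\end{lemma}
\begin{proof}
Let $\Sigma'\neq\emptyset$ be the set of these points. Some form of degree $s-s'$ vanishes on the other components and nowhere on $\Sigma'$. Hence $\Sigma'$ satisfies $\CB(\rho')$, where $\rho'=\rho-s+s'$. After a general projection, $\Sigma'$ is a $\rho'$-dependent subset of an integral plane curve $\Gamma$ of degree $s'$. Then $H^1(\Gamma,\calI_{\Sigma'/\Gamma}(\rho'))\neq0$. Serre duality gives an injection $\calI_{\Sigma'/\Gamma}(\rho')\to\calO_\Gamma(s'-3)$. Comparing degrees, we find $s'\rho'-|\Sigma'|\leq s'(s'-3)$.
\end{proof}

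We will apply the next proposition with $c=n$ and with $c=2n$.

\begin{proposition}\label{prop:residual}
Let $X\subset\PP^{n+1}_L$ be a hypersurface of degree $d$. Let $c\geq1$ be an integer with $D=d-2c\geq4$. Put $r=d-c-2$ and $m_0=\lfloor D^2/16\rfloor$, and let $t$ be the least integer $t\geq 0$ with $\binom{t+2}2>m_0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $|\Sigma|\leq m_0$, every integral curve in $V(I_\Sigma(t))$ has degree at most $D$.
\item Let $P\in X$ be an $(r-t)$-dependent closed point of degree at most $m_0$, lying on no curve of degree at most $D$ in $X_{\overline L}$. Then $P+R=C\cdot X$, where $C\not\subset X$ is an integral curve over $L$ of degree $s\leq r-t$, and $R\geq0$. Moreover $\deg R<\deg P$, the support of $R$ is $(r-t)$-independent, and no proper subcurve of $C_{\overline L}$ contains $P$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $t(t+1)\leq2m_0$, so $t<0.36D$. An integral curve of degree greater than $t$ imposes at least $\binom{t+2}2>m_0$ conditions on $S_t$, as one sees by projecting it to a plane. This proves (1).

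For (2), put $\rho=r-t$. Then $\rho+3>0.64D+2$, so $m_0<\lfloor(\rho+3)^2/4\rfloor$. The orbit $P$ satisfies $\CB(\rho)$, so Lemma \ref{lem:curve} places it on a curve $C$ over $\overline L$. Discard components until no proper subcurve contains $P$, and let $s=\deg C$. Then $2s<\rho+3$ and $s(\rho+3-s)\leq D^2/16$. Since $\frac18(0.64-\frac18)>\frac1{16}$, this forces $s<D/8$. Consequently $s\leq\rho$, and
\begin{equation}\label{eq:half}
\rho+3-s>d-c-D/2=d/2 .
\end{equation}

Let $C'$ be a component of $C$, of degree $s'$. By Lemma \ref{lem:count}, each Galois conjugate of $C'$ contains at least $s'(\rho+3-s)>s's$ points of $P$, so it is a component of $C$. These conjugates cover $P$. Hence $C$ is defined over $L$ and is integral there. No component lies in $X$, because $s\leq D$.

Thus $R=C\cdot X-P$ is effective. By \eqref{eq:half} we have $\deg P>sd/2$, so $\deg R<\deg P$. As $P$ is a closed point, it follows that the support of $R$ is disjoint from $P$.

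Suppose that a subset of this support satisfies $\CB(\rho)$. Apply Lemma \ref{lem:count} to a minimal subcurve of $C$ containing that subset. By \eqref{eq:half}, some component $C'$, of degree $s'$, contains more than $s'd/2$ points of the support of $R$. It also contains more than $s'd/2$ points of $P$. This is impossible, since $|C'\cap X|\leq s'd$.
\end{proof}

\section{Traces and subvarieties of symmetric powers}

\begin{lemma}\label{lem:gauss}
Let $Y$ be a smooth projective variety of positive dimension over an algebraically closed field. Let $\calP$ be a vector bundle with a filtration whose graded pieces are summands of direct sums of tensor powers of $\Omega^1_Y$. Let $H$ be a finite-dimensional vector space and $\varphi\colon H\otimes\calO_Y\to\calP$ a map. If the rational map $\gamma\colon y\mapsto\ker\varphi_y$ to a Grassmannian of $H$ is generically finite, then $Y$ is of general type.
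\end{lemma}
\begin{proof}
Let $g$ be the rank of $\varphi$. The determinant of its image has a linear system defining $\gamma$, so it is big. It has a nonzero map to $\calP^{\otimes g}$, and hence to $(\Omega^1_Y)^{\otimes i}$ for some $i\geq 0$. Bigness excludes $i=0$. Now apply Theorem \ref{thm:known}\ref{CP}.
\end{proof}

\begin{corollary}\label{cor:gauss}
In the setting of Lemma \ref{lem:gauss}, let $Y$ be birational to a subvariety of $\Sym^mX$, for a hypersurface $X$, whose geometric generic cycle $Z$ is reduced and $(r,t)$-recoverable. Suppose that $H=S_r\otimes H'$ and that, at the geometric generic point,
\[I_Z(t)=\{f\in S_t: fS_{r-t}\otimes H'\subset\ker\varphi\}.\]
Then $Y$ is of general type.
\end{corollary}
\begin{proof}
The space $I_Z(t)$ is defined over the function field of the image of $\gamma$. The isolated points of $X\cap V(I_Z(t))$ are algebraic over that field. So $\gamma$ is generically finite.
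\end{proof}

For the rest of this section, $X$ is a smooth projective geometrically integral variety of dimension $n\geq1$ over a number field $K$. We call a geometrically integral subvariety $Y\subset\Sym^mX$ \emph{sweeping} if its generic cycle $Z$ is a closed point of $X_{K(Y)}$, with multiplicity one, that lies over the generic point of $X$.

\begin{lemma}\label{lem:sweep}
Let $\calS$ be a Zariski dense set of closed points of degree $m$ on $X$. Then there is a sweeping $Y\subset\Sym^mX$ such that $\calS\cap Y$ is dense in $Y$. Under \textup{(BL)}, $Y$ is not of general type.
\end{lemma}
\begin{proof}
View $\calS$ as a subset of $\Sym^mX(K)$. Choose a component $Y$ of its closure such that the members of $\calS\cap Y$ are dense in $X$. It has dense rational points, so it is geometrically integral. Its generic cycle is reduced and irreducible, because this holds for a dense set of fibers. The total space of this cycle dominates $X$. In particular $\dim Y\geq n$, and (BL) applies.
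\end{proof}

For sweeping $Y$, let $\varphi\colon H^0(K_X)\otimes\calO\to\Omega^n$ be the trace map on a smooth projective model. At the geometric generic point, $\varphi(\omega)=\sum_{x\in Z}x^*\omega$. Each $x$ is a generic point of $X$, so pullback is injective on the fiber of $K_X$ at $x$. For a hypersurface we have $H^0(K_X)=S_r$ with $r=d-n-2$, and the formula becomes
\begin{equation}\label{eq:trace}
\varphi(A)=\sum_{x\in Z}A(x)\theta_x,\qquad\text{with all }\theta_x\neq0 .
\end{equation}
Lemma \ref{lem:apolar} and Corollary \ref{cor:gauss} now give the following.

\begin{proposition}\label{prop:sweep}
Let $X$ be a smooth hypersurface and $r=d-n-2$. A sweeping subvariety whose generic cycle is $(r,t)$-recoverable for some $t$ is of general type.\qed
\end{proposition}

We need two more consequences of the trace formula.

\begin{lemma}\label{lem:two}
Let $Y$ be sweeping and not of general type, and let $Y^0\subset Y$ be dense and open. Over $\overline K$ there are a curve $T\subset Y^0$ and a cycle $Z_0\in T$ with the following property. For all $Z_1\in T$ and $x\in Z_1\setminus Z_0$, every section of $K_X$ that vanishes on $(Z_0\cup Z_1)\setminus\{x\}$ vanishes at $x$.
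\end{lemma}
\begin{proof}
Shrink $Y^0$ so that it is smooth, $\varphi$ has constant rank, and the universal cycle is \'etale over $Y^0$ and smooth over $X$. By Lemma \ref{lem:gauss}, the map $\gamma$ is constant on some curve $T\subset Y^0$. Take any $Z_0\in T$. A section $\omega$ as in the statement has trace zero at $Z_0$, and therefore at $Z_1$. Its trace at $Z_1$ is the pullback of $\omega(x)$, so $\omega(x)=0$.
\end{proof}

\begin{lemma}\label{lem:mumford}
Let $X$ be a smooth hypersurface with $r=d-n-2\geq0$. Fix $m$, $s$ and a closed subset $W\subsetneq X$. Consider the $r$-independent closed points $P$ of degree $m$ such that $P+R=C\cdot X$ for some curve $C$ of degree $s$ and some $R\geq0$ supported on $W$. These points are not Zariski dense.
\end{lemma}
\begin{proof}
Otherwise, take $Y$ as in Lemma \ref{lem:sweep}. Its generic cycle $Z$ is $r$-independent, as this condition is open. The existence of $(C,R)$ is a constructible condition. So on a smooth, generically finite cover of $Y$, we have a family of cycles $Z_y+R_y=C_y\cdot X$ with $R_y$ supported on $W$. These are all rationally equivalent to $s\,c_1(\calO_X(1))^n$. Their trace vanishes by Theorem \ref{thm:known}\ref{MR}. The cycles $R_y$ contribute nothing, because $\dim W<n$. Hence \eqref{eq:trace} vanishes identically, which contradicts $r$-independence.
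\end{proof}

\section{Proofs of Theorems \ref{thm:smooth}, \ref{thm:density} and \ref{thm:frey}}

For a smooth hypersurface $X$, let $W_0$ be the union of the curves of degree less than $d-n$ on $X_{\overline K}$. It is closed and defined over $K$, since Chow varieties are proper. By Theorem \ref{thm:known}\ref{gon}, $W_0\neq X$. Throughout this section, $r=d-n-2$.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Use Proposition \ref{prop:residual} with $c=n$, noting that $D<d-n$. We claim that the $(r-t)$-independent closed points of degree at most $m_0$ are not dense. Otherwise, Lemma \ref{lem:sweep} gives a sweeping $Y$, not of general type, whose generic cycle is $(r-t)$-independent. This cycle avoids $W_0$, so it is $(r,t)$-recoverable by Proposition \ref{prop:residual}(1). This contradicts Proposition \ref{prop:sweep}.

Let $W_1\subsetneq X$ be a closed set containing $W_0$ and all these points. If $P\notin W_1$ has degree at most $m_0$, Proposition \ref{prop:residual}(2) gives $P+R=C\cdot X$. Each closed point of $R$ is $(r-t)$-independent of degree at most $m_0$. So $R$ is supported on $W_1$.

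Only finitely many pairs $(\deg P,s)$ occur. By Lemma \ref{lem:mumford}, there is a closed set $W$ with $W_1\subset W\subsetneq X$ such that every such $P\notin W$ is $r$-dependent. Then $P$ satisfies $\CB(r)$, and Lemma \ref{lem:count} gives $\deg P\geq s(r+3-s)=s(d-n+1-s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frey}]
Suppose the points of some degree at most $m$ are dense. Apply Lemmas \ref{lem:sweep} and \ref{lem:two}, choosing $Y^0$ so that its cycles lie in the given open set. For $Z_1\neq Z_0$, the set $Z_0\cup Z_1$ has at most $2m$ points and fails to impose independent conditions on $H^0(K_X)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Suppose the points of degree $m\leq r+1$ are dense. Take $Y$, $T$ and $Z_0$ from Lemmas \ref{lem:sweep} and \ref{lem:two}, where the cycles in $Y^0$ avoid $W_0$. Only finitely many lines contain two points of $Z_0$, and only finitely many smooth conics contain five. Each of these curves meets $X\setminus W_0$ in a finite set. As $T$ is a curve, we can choose $Z_1\in T$ and $x\in Z_1\setminus Z_0$ such that $x$ lies on none of these lines and conics.

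By Lemma \ref{lem:two}, $x$ belongs to a minimal $r$-dependent set $\Sigma\subset Z_0\cup Z_1$. This set satisfies $\CB(r)$, and $r+2\leq|\Sigma|\leq2m$. If $m\leq r$, then $\Sigma$ is collinear by Theorem \ref{thm:known}\ref{BCD}, and it contains two points of $Z_0$. This contradicts the choice of $x$, and proves the first assertion.

Now let $m=r+1$ and $r\geq\max(n+1,4)$. Suppose first that the cycles in $Y$ are collinear. We then have a dense set of collinear closed points of degree $r+1$ outside $W_0$. They are $r$-independent, and their residual cycles have degree $n+1\leq r$. By the first assertion, these residual cycles lie in a fixed proper closed subset. This contradicts Lemma \ref{lem:mumford}.

So the generic cycle $Z$ is not collinear. No line contains $r$ of its points, since such a line would be unique, hence Galois invariant, and would then contain $Z$. We may assume that $Y^0$ was chosen so that the same is true of all its cycles. Then a line through $x$ contains at most $r-1$ points of $Z_1$ and at most one point of $Z_0$.

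Since $|\Sigma|\leq2r+2$, Lemma \ref{lem:curve} places $\Sigma$ on a curve of degree at most two, which we take to be minimal. By Lemma \ref{lem:count}, a line in this curve would contain at least $r+1$ points of $\Sigma$. So the component through $x$ is a smooth conic, and it contains $2r+2$ points of $\Sigma$. It therefore contains all $r+1\geq5$ points of $Z_0$. This again contradicts the choice of $x$.
\end{proof}

\section{A Manin map for generic hypersurfaces}

Let $X=V(F)$ be $k$-generic over $L$, of degree $d\geq2n+3$. From now on $r=d-2n-2$. Write $F=\sum a_Iz^I$ with $a_{I_0}=1$. For $I\neq I_0$, choose a $k$-derivation $D_I$ of $L$ with $D_I(a_J)=\delta_{IJ}$. Taking linear combinations, we obtain derivations $D_G$, depending linearly on $G\in S_d$, such that
\[D_G(F)\equiv G \pmod F .\]
Here derivations act on coefficients. Let $M\supset L$ be a field to which the $D_I$ have been extended. They then extend uniquely to $\overline M$. If $x\in\overline M{}^{\,n+2}$ satisfies $F(x)=0$, differentiating gives
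\begin{equation}\label{eq:diff}
G(x)+dF_x(D_Gx)=0 .
\end{equation}

Let $E$ be the $L$-vector space of tuples $e=(u_0,\dots,u_{n+1};G_0,\dots,G_{n+1})$ with $u_i\in S_2$, $G_i\in S_d$ and
\[\sum_i u_i\,\partial_iF=\sum_i z_iG_i .\]
For $x\neq0$ with $F(x)=0$, put
\[v_e(x)=u(x)+\sum_i x_i\,D_{G_i}x\ \in\overline M{}^{\,n+2}.\]
By \eqref{eq:diff}, the vector $v_e(x)$ lies in the hyperplane $\ker dF_x$, as does $x$. Hence
\[\theta_x(e_1,\dots,e_n)=\frac{\det\big(x,v_{e_1}(x),\dots,v_{e_n}(x),w\big)}{dF_x(w)}\]
is independent of the choice of $w\notin\ker dF_x$. Modulo $x$, the vector $v_e(x)$ is homogeneous of degree two in $x$. So $\theta_x$ is homogeneous of degree $1+2n-(d-1)=-r$. For a zero-cycle $Z=\sum\mu_x x$ defined over $M$, we may therefore set
\[\tau(Z)(A,e_1,\dots,e_n)=\sum_x\mu_x\,A(x)\,\theta_x(e_1,\dots,e_n)\in M\qquad(A\in S_r).\]

\begin{lemma}\label{lem:nonzero}
For every $x$, the multilinear form $\theta_x$ on $E$ is nonzero.
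\end{lemma}
\begin{proof}
It suffices to show that every $v\in\ker dF_x$ equals $v_e(x)$ for some $e\in E\otimes\overline M$. Choose quadrics $u_i$ with $u(x)=v$. The form $\sum u_i\partial_iF$ vanishes at $x$, so it equals $\sum_j\ell_jG'_j$ for linear forms $\ell_j$ vanishing at $x$. Expanding the $\ell_j$, we write it as $\sum z_iG_i$, where $\sum x_iG_i=0$ in $S_d$. Then $\sum x_iD_{G_i}=0$, and so $v_e(x)=v$.
\end{proof}

Fix a basis of $E$. Since $X$ is smooth, we can also fix identities $z_j^\nu=\sum_iH_{ij}\partial_iF$. Let $O$ be a discrete valuation ring with fraction field $M$ and residue characteristic zero. Call a nonzero $b\in O$ a \emph{denominator} if the following hold:
\begin{itemize}
\item all $bH_{ij}$ have coefficients in $O$;
\item for each basis element of $E$, the $bu_i$ have coefficients in $O$, and the $bD_{G_i}$ preserve $O$.
\end{itemize}
The important feature of the next bound is that it does not depend on $Z$.

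\begin{lemma}\label{lem:integral}
If $b$ is a denominator, then $b^{n+1}\tau(Z)(A,e_1,\dots,e_n)\in O$ for every zero-cycle $Z$ over $M$, every monomial $A$, and all basis elements $e_j$.
\end{lemma}
\begin{proof}
Derivations preserving $O$ extend to its strict henselization. So we may assume that $O$ is strictly henselian and that $Z$ is a closed point. Its residue field is $M(y)$, where $y^\epsilon=\pi$ is a uniformizer of $O$, and the valuation ring is $O'=O[y]$. Scale $x$ so that its coordinates lie in $O'$ and one of them is a unit. Write
\[x=\sum_{j=0}^{\epsilon-1}x^{(j)}y^j\quad\text{with }x^{(j)}\in O^{n+2},\qquad x'=\sum_{j=1}^{\epsilon-1} j\,x^{(j)}y^{j-1}.\]
For a derivation $D$ preserving $O$, we have
\[Dx=\sum_jD(x^{(j)})\,y^j+\frac{D(\pi)}{\epsilon y^{\epsilon-1}}\,x' .\]
Hence $bv_e(x)\in (O')^{n+2}+y^{1-\epsilon}O'x'$ for every basis element $e$. When the determinant is expanded, $x'$ occurs at most once in each nonzero term. Thus
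\[b^n\det(x,v_{e_1}(x),\dots,v_{e_n}(x),w)\in y^{1-\epsilon}O'\]
for every coordinate vector $w$. By the identities fixed above, some $\partial_iF(x)$ has valuation at most that of $b$. Take $w$ to be the $i$-th coordinate vector. Then $b^{n+1}A(x)\theta_x\in y^{1-\epsilon}O'$, and the trace to $M$ maps this module into $O$.
\end{proof}

\begin{proposition}\label{prop:gentype}
Let $\Omega\supset L$ be algebraically closed. A positive-dimensional subvariety of $\Sym^mX_\Omega$ whose generic cycle $Z$ is reduced and $(r,t)$-recoverable is of general type.
\end{proposition}
\begin{proof}
Extend the $D_I$ to $\Omega$, and let $Y$ be a smooth projective model of the subvariety. The $D_I$ extend locally to derivations of $\calO_Y$. These extensions form a torsor under $T_Y^{\oplus N}$, where $N$ is the number of derivations $D_I$. Let $\calP$ be the bundle of functions on this torsor that are polynomials of degree at most $n$ along the fibers. It is filtered, with graded pieces $\Sym^i((\Omega_Y^1)^{\oplus N})$.

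Each extension $\sigma$ of the $D_I$ to $\Omega(Y)$ defines $\tau_\sigma(Z)$. The vectors $v_e(x)$ are affine functions of $\sigma$. So $\sigma\mapsto\tau_\sigma(Z)(A,e_1,\dots,e_n)$ is a rational section of $\calP$.

Let $O$ be the local ring of a prime divisor of $Y$. Lemma \ref{lem:integral}, with $b=1$, shows that this polynomial takes values in $O$ whenever $\sigma$ preserves $O$. Since $O$ contains an infinite field, interpolation shows that its coefficients lie in $O$. The section is therefore regular, and we obtain a map
\[\varphi\colon (S_r\otimes E^{\otimes n})\otimes\calO_Y\longrightarrow\calP .\]
Its kernel at the geometric generic point is the intersection of the kernels of the $\tau_\sigma(Z)$. Lemmas \ref{lem:apolar} and \ref{lem:nonzero} apply to each $\sigma$, so the hypothesis of Corollary \ref{cor:gauss} holds.
\end{proof}

\begin{proposition}\label{prop:finite}
Suppose $L$ is finitely generated over $k$, and let $1\leq t\leq r$. There are only finitely many reduced zero-cycles $Z$ over $L$ such that $Z$ is $(r-t)$-independent and $X\cap V(I_Z(t))$ is finite.
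\end{proposition}
\begin{proof}
Replacing $L$ by $L\overline k$, we may assume that $k$ is algebraically closed. Choose a transcendence basis of $L/k$, of size $q$. Let $B$ be the normalization of $\PP^q_k$ in $L$, and let $H$ be the pullback of the hyperplane at infinity. For a nonzero polynomial $g$ over $L$, put
\[h(g)=-\sum_v(v\cdot H^{q-1})\,v(g).\]
Here $v$ runs over the prime divisors of $B$, and $v(g)$ is the least valuation of a coefficient of $g$. This height is nonnegative and invariant under scaling. By Gauss's lemma, $h(gg')=h(g)+h(g')$.

Polynomials with coefficients in a fixed finite-dimensional $k$-subspace of $L$ have bounded height. Conversely, scale $g$ so that one coefficient is $1$. Its polar divisor pushes forward to a hypersurface of degree $h(g)$ in $\PP^q$. Multiplying $g$ by an affine equation of that hypersurface moves its coefficients into $H^0(B,\calO(h(g)H))$.

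\emph{Step 1: the cycles have bounded height.} Every prime divisor of $B$ has a denominator, and for all but finitely many we can take $b=1$. By Lemma \ref{lem:integral}, the coordinates of all the $\tau(Z)$ lie in a single finite-dimensional $k$-subspace of $L$. By Lemmas \ref{lem:apolar} and \ref{lem:nonzero}, $I_Z(t)$ is the kernel of a matrix of fixed size whose entries are such coordinates. By Cramer's rule, $I_Z(t)$ is spanned by forms with coefficients in another fixed finite-dimensional $k$-subspace.

Choose $k$-linear combinations $f_1,\dots,f_n$ of these forms such that $V(F,f_1,\dots,f_n)$ is finite. The resultant of $F,f_1,\dots,f_n,\sum w_iz_i$ is a nonzero polynomial in the variables $w_i$, of bounded height. It is divisible by the Chow form $\prod_{x\in Z}(\sum w_ix_i)$ of $Z$. So these Chow forms have bounded height. Their degrees are at most $\dim S_{r-t}$. After scaling, they all lie in one finite-dimensional $k$-space $Q$ of polynomials.

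\emph{Step 2: $\tau$ is constant in families.} Suppose there are infinitely many cycles $Z$. The value $\tau(Z)$ determines $I_Z(t)$, so each value is taken only finitely often. We may thus pass to an infinite set of cycles of one degree $m$ with pairwise distinct values of $\tau$. Let $T$ be a positive-dimensional irreducible component of the closure of their Chow forms in $\PP(Q)$.

Being the Chow form of $m$ distinct points of $X$ is a constructible condition on $T_L$, and it holds on a dense set. So a dense open subset of $T_L$ carries a finite \'etale family $\calZ$ of such cycles. Extend the $D_I$ to $T_L$ by letting them annihilate $k(T)$. They extend uniquely to $\calZ$, and they preserve the ideals of the $k$-points of $T$. Therefore $\tau(\calZ)$, whose coordinates lie in $L(T)$, specializes to $\tau(Z)$ at the $k$-points of a dense open subset of $T$.

Let $\widetilde T$ be the normalization of $T$. At every prime divisor of $\widetilde T_L$, the element $b=1$ is a denominator. By Lemma \ref{lem:integral}, $\tau(\calZ)$ has no poles on this normal projective variety, so it is constant. This contradicts the choice of the cycles.
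\end{proof}

\section{Proofs of Theorems \ref{thm:finite} and \ref{thm:sym}}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Put $t=\rho+1$, so that $r-t\geq\rho$. A $\rho$-independent set is $(r-t)$-independent and is cut out by forms of degree $\rho+1$. Now apply Propositions \ref{prop:gentype} and \ref{prop:finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Use Proposition \ref{prop:residual} with $c=2n$. The smooth hypersurfaces containing no curve of degree at most $D=d-4n$ form an open set $B^0$, which is nonempty by Theorem \ref{thm:known}\ref{CCZ}. A $k$-generic hypersurface lies in $B^0$, and in case (b) we require $X\in B^0$.

Let $\calR$ be the set of effective zero-cycles over $L$, including zero, that have degree at most $m_0$ and $(r-t)$-independent support. By Proposition \ref{prop:residual}(2), every closed point $P\notin\calR$ of degree at most $m_0$ has the required form. It remains to bound $|\calR|$, and for this it suffices to count reduced cycles. By Proposition \ref{prop:residual}(1), $X\cap V(I_Z(t))$ is finite for each of them. Case (a) now follows from Proposition \ref{prop:finite}.

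For case (b) we adapt the uniformity argument of Abramovich and Voloch \cite{AV}. Fix $m\leq m_0$. Let $U\to B^0$ be the scheme of reduced $(r-t)$-independent cycles of degree $m$ on the fibers. We must bound $|U_b(L)|$ for the $L$-points $b$ of some dense open subset of $B^0$.

Suppose this is impossible. There are only countably many proper closed subsets of $B^0$ over $L$. So we can choose $b_\nu\in B^0(L)$ with $|U_{b_\nu}(L)|>\nu$, in such a way that each proper closed subset contains only finitely many $b_\nu$. Let $L^*$ be a nonprincipal ultrapower of $L$ indexed by $\nu$, and let $b=(b_\nu)\in B^0(L^*)$. The hypersurface $X_b$ is $L$-generic, and $U_b(L^*)$ is infinite.

Let $V$ be a positive-dimensional irreducible component of the Zariski closure of $U_b(L^*)$. It is geometrically integral, and it is of general type by Proposition \ref{prop:gentype}. It is defined over a finitely generated extension $M\subset L^*$ of $L$. The set $V(L^*)$ is Zariski dense and $L^*$ is $\aleph_1$-saturated. Hence $V$ has an $L^*$-point that is generic over any given countable subfield. By induction, the function field $M(V^l)$ embeds in $L^*$ for every $l$.

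An $L$-variety whose function field embeds in $L^*$ over $L$ has dense $L$-points, by \L o\'s's theorem. On the other hand, spread a resolution of $V$ out to a family over a model of $M$. By Theorem \ref{thm:known}\ref{Abr}, for some $l$ a variety with function field $M(V^l)$ dominates a positive-dimensional variety of general type, after a finite extension of $L$. This contradicts (BL).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lines}]
Rational points belong to the set $\calR$ constructed above, so $X(L)$ is finite. Let $P\notin\calR$ have degree less than $d$. Then $\deg(C\cdot X)<2d$, so $C$ is a line and $R\neq0$.

If the support of $R$ has two geometric points, then $R$ determines $C$. This accounts for finitely many $P$. Otherwise $R=jx$, with $x\in X(L)$ and $j=d-\deg P$. If $j\geq2$, then $P$ lies in the tangent hyperplane at $x$. So the points of degree at most $d-2$ are not dense, and if $X(L)=\emptyset$ there are only finitely many points of degree less than $d$.

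Finally, $L$ is Hilbertian. Projection from a rational point on $X$ gives a dense set of points of degree $d-1$. Projection from a rational point off $X$ gives a dense set of points of degree $d$.
\end{proof}

\section{Open problems}

Theorem \ref{thm:finite} implies that the closed points of degree at most $(d-4n)^2/16$ lie in finitely many rational equivalence classes. This fails by degree $(d-1)(d-2)$.

\begin{example}\label{ex:sharp}
Let $X$ be $k$-generic, with $n\geq2$ and $d\geq4n+4$. Enlarge $L$ so that a smooth plane section $\Gamma$, of genus $g$, has two rational points $x\neq y$. These points are not rationally equivalent on $X_{\overline L}$ by \cite{CLS}. Their difference is then non-torsion, by Ro\u\i tman's theorem \cite{Roi2}. The divisors $2g\,x+j(y-x)$ on $\Gamma$ are base point free. By Hilbert's irreducibility theorem, each is linearly equivalent to a closed point of degree $2g=(d-1)(d-2)$. As $j$ varies, these points lie in distinct classes on $X$.
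\end{example}

The bound of Theorem \ref{thm:density} is attained for $n\leq2$, while Corollary \ref{cor:lines} gives a larger value for general hypersurfaces.

\begin{question}
For $n\geq3$ and $d\gg n$, what is the least value of $\delta(X)$ among smooth hypersurfaces over number fields? Can the closed subset in Theorem \ref{thm:finite}(b) be chosen independently of $L$?
\end{question}

All our arguments use canonical forms, and they say nothing about Fano hypersurfaces. In that range we leave open both the collinearity problem of \cite{HKM} and Ma's conjecture \cite{Ma} that a generic marked hypersurface of degree at least four has only its marked rational points.

\end{document}
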